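\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}

\title{Near-Optimal Coresets for Farthest-Point Queries\\ in Hilbert Geometries via Chord Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study farthest-point coresets in the Hilbert geometry of an arbitrary convex domain in $\IR^D$. When the domain is a ball, this geometry is hyperbolic space, and the optimal size is known to be $\Theta(\eps^{-(D-1)/2})$. We prove that the worst-case exponent over all domains is
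\[
 \kappa_D=\max\{(D-1)/2,\ D-5/2\},
\]
in the following sense. Every finite set of diameter $R$ has a coreset with additive and relative error $\eps$ of size $O(\min\{(1+R)^4\eps^{-\kappa_D},\eps^{-D}\})$, with a constant depending only on $D$. Some sets of diameter $O(\log(1/\eps))$ require $\Omega(\eps^{-\kappa_D})$ points. Thus the exponent exceeds the hyperbolic one exactly when $D\ge5$. For relative error alone and $D\ge7$, the optimal size is $\eps^{-(D-5/2)}$ up to a polylogarithmic factor, with no restriction on the diameter. In every fixed semialgebraic domain, including the Siegel--Klein disk, $O(\eps^{-(D-1)/2})$ points suffice.

The proof encodes a query by a chord of the domain and two supporting hyperplanes, and puts any separated family of chords into a normal form. The upper bound then follows from a packing argument based on the Mahler volume. The lower bound comes from a polytope built on two fine staircases.
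\end{abstract}

\section{Introduction}
Let $K\subset\IR^D$ be a bounded open convex set. For distinct $x,p\in K$, let the line through them meet $\partial K$ at $a$ and $b$, in the order $a,x,p,b$. Their \emph{Hilbert distance} is
\[
 d(x,p)=\frac12\log\frac{|p-a|\,|x-b|}{|x-a|\,|p-b|}.
\]
A ball gives hyperbolic space of curvature $-1$. Other examples are the probability simplex, the positive definite matrices of trace one, and the Siegel--Klein disk~\cite{Nielsen}. For a nonempty finite $A\subset K$, put $F_A(x)=\max_{q\in A}d(x,q)$. We ask how many points of an input set $P$ must be kept to approximate $F_P$ everywhere in $K$.

In hyperbolic space, Park and Vigneron~\cite{PV} showed that $O(\eps^{-D})$ points suffice, and Park~\cite{Park} obtained the optimal bound $\Theta(\eps^{-(D-1)/2})$. Park also observed that Riemannian Siegel spaces admit no bounded additive coresets, because they contain Euclidean planes, and left the Hilbert metric of the Siegel--Klein disk open.

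One might expect the ball to be the hardest domain. It has the largest volume entropy among Hilbert geometries~\cite{Tholozan}, a fact that underlies the exponent $(D-1)/2$ in convex approximation~\cite{AM}. We show that this expectation fails from dimension five on. Bounded coresets exist in every Hilbert geometry, but in high dimension the worst-case exponent is almost twice the hyperbolic one.

\paragraph{Main result.}
Let $0<\eps\le1$. As in~\cite{Park}, a nonempty $Q\subseteq P$ is an \emph{additive $\eps$-coreset} if $F_Q\ge F_P-\eps$ on $K$, a \emph{multiplicative $\eps$-coreset} if $F_Q\ge(1-\eps)F_P$ on $K$, and an \emph{$\eps$-coreset} if it is both. Put
\[
 \kappa_D=\max\left\{\frac{D-1}2,\ D-\frac52\right\}.
\]
For $D=2,3,4,5,6,\dots$ this equals $\frac12,1,\frac32,\frac52,\frac72,\dots$.

\begin{theorem}\label{thm:main}
For each $D\ge2$ there are constants $c_D,C_D>0$ with the following properties.
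\begin{enumerate}
\item For every $K\subset\IR^D$, every nonempty finite $P\subset K$ of Hilbert diameter $R$ has an $\eps$-coreset of size at most
\[
 C_D\min\bigl\{(1+R)^4\eps^{-\kappa_D},\ \eps^{-D}\bigr\}.
\]
\item For every $\eps\le c_D$, there are a domain $K\subset\IR^D$ and a set $P^\star\subset K$ of diameter at most $C_D\log(1/\eps)$ such that $|P^\star|\ge c_D\eps^{-\kappa_D}$ and no proper subset of $P^\star$ is an additive $\eps$-coreset.
\end{enumerate}
\end{theorem}

The two parts match up to a factor polylogarithmic in $1/\eps$ for inputs of polylogarithmic diameter. We do not know whether the factor $(1+R)^4$ can be removed in general. It does disappear for the usual multiplicative guarantee when $D\ge7$.

\begin{theorem}\label{thm:mult}
Fix $D\ge7$. Every nonempty finite set in a $D$-dimensional Hilbert geometry has a multiplicative $\eps$-coreset of size $O(\eps^{-(D-5/2)})$. For small $\eps$, some sets require $\Omega((\eps\log(1/\eps))^{-(D-5/2)})$ points. The lower bound also holds for $D=5,6$.
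\end{theorem}

The larger exponent cannot occur in domains of bounded algebraic complexity.

\begin{theorem}\label{thm:semi}
If $K\subset\IR^D$ is semialgebraic, every nonempty finite $P\subset K$ has an $\eps$-coreset of size $O(\eps^{-(D-1)/2})$. The constant depends only on $D$ and on the number and degrees of the polynomials describing $K$.
\end{theorem}

Theorem~\ref{thm:semi} contains the size bound of~\cite{Park}. It also shows that the Siegel--Klein disk has additive coresets whose size is independent of the input. All our results concern size, and we make no claim about construction time.

\paragraph{Our approach.}
The line through a query and its farthest point gives two boundary points $a,b$ and two supporting functionals $g,f$. The loss from answering query $i$ with the farthest point of query $j$ is controlled by the product $f_j(a_i)g_i(b_j)$. So we must bound the size of a family of chords that is separated with respect to this product. The query data $(a,g)$ has $2D$ projective parameters, which leads to the bound $\eps^{-D}$.

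Convexity constrains $(a,g)$ and $(f,b)$ through the inequalities $g_i(a_j)\ge0$ and $f_i(b_j)\ge0$. Our structure theorem gives coordinates in which these two pairings are diagonal, with reciprocal weights. If the weights are comparable, the constraints act on the same coordinates and give the exponent $(D-1)/2$. If they are far apart, each constraint may act on only three coordinates. It then determines two parameters up to second order and confines two others to a monotone planar curve. This lowers the exponent by $1+\frac14$ on each side, giving $D-\frac52$. The lower bound shows that this count is exact when the monotone curves are staircases.

\paragraph{Relation to previous work.}
Euclidean farthest-point coresets follow from $\eps$-kernels~\cite{AHV}. Coresets are also known for simple polygons~\cite{BT} and planar metrics~\cite{Kluk}. In Hilbert geometry there are algorithms for Voronoi diagrams~\cite{GM} and minimum enclosing balls~\cite{Banerjee}, but we know of no earlier coreset bound valid for all domains.

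Our scores extend the boundary scores of~\cite{Park}. We use Minty's change of variables for monotone sets~\cite{Minty}, in the spirit of its application to nonlinear costs by McCann, Pass, and Warren~\cite{MPW}. The idea of pairing primal and dual cells through the Mahler volume comes from work of Arya, da Fonseca, and Mount on polytope approximation~\cite{AFM}. Lemma~\ref{lem:packing} is a two-sided version of that idea.

Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:structure} derives the normal form. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
Implicit constants depend only on $D$ unless stated otherwise. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if $A,B>0$ and each is $O$ of the other. When two indices $i,j$ are understood, $\Delta z$ means $z_j-z_i$. Put $n=D+1$.

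\subsection{The cone model}
Let $\cC\subset\IR^n$ be the closed cone over $\{1\}\times K$, and let $\cC^*$ be the cone of linear functionals that are nonnegative on $\cC$. We represent a point of $\overline K$ by any nonzero vector on its ray. Birkhoff's formula~\cite{LN} states that
\begin{equation}\label{eq:birkhoff}
 e^{2d(x,p)}=\max_{f,g\in\cC^*\setminus\{0\}}\frac{f(x)\,g(p)}{f(p)\,g(x)}.
\end{equation}
In particular, Hilbert balls are convex. It suffices to take the maximum over a generating set of $\cC^*$. Every closed pointed convex cone with nonempty interior has a bounded cross-section and thus defines a Hilbert geometry.

\subsection{Euclidean tools}
We use four standard facts.
\begin{itemize}
\item \emph{Kernels}~\cite{AHV}. For $0<\delta<1$, every finite $Z\subset\IR^D$ has a subset of size $O(\delta^{-(D-1)/2})$ whose width in each direction is at least $1-\delta$ times that of $Z$.
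\item \emph{John's theorem.} Every norm on $\IR^n$ is within a factor $\sqrt n$ of a Euclidean norm.
\item \emph{Mahler volume.} If a convex body $G\subset\IR^m$ has the origin in its interior, its polar satisfies $\vol G\cdot\vol G^\circ\ge c(m)>0$. This follows from John's theorem, since $G^\circ\supseteq(G-G)^\circ$ and $\vol(G-G)\le 4^m\vol G$.
\item \emph{The Yomdin--Gromov lemma}~\cite[Theorem~1]{BN}. A semialgebraic subset of a unit cube of dimension at most $m$ is the union of the images of boundedly many maps from $(0,1)^m$ with bounded $C^2$ norm. The bounds depend only on the dimensions and on the number and degrees of the defining polynomials.
\end{itemize}
We also need a simple property of matrices of low rank.

\begin{lemma}\label{lem:rank}
Let $A$ be a real matrix of rank $O(1)$.
\begin{enumerate}
\item[(a)] There are $O(1)$ columns such that every row attains a constant fraction of its maximum absolute value in one of them.
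\item[(b)] If $A$ is square with bounded entries and $A_{ii}=1$, its indices can be split into $O(1)$ classes within which $|A_{ij}-1|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose columns that form a basis of the column space with maximum volume. By Cramer's rule, every column is a combination of them with coefficients in $[-1,1]$. This gives (a). For (b), group the rows by their entries in these columns, rounded to a small constant precision. Then $|A_{ij}-A_{jj}|\le1/2$ within each group.
\end{proof}

\section{The Structure Theorem}\label{sec:structure}
Fix a finite $P\subset K$ of diameter $R>0$.

\subsection{Chords and scores}
For each query $x$, fix a farthest point $p\in P$. Let $a,b$ be the boundary points on their line, in the order $a,x,p,b$. Choose representing vectors with $p=a+b$. Then $x=e^{2F_P(x)}a+b$, up to scaling. Choose nonzero $f,g\in\cC^*$ with $f(b)=g(a)=0$. Both are positive at $p$, so we may normalize $f(a)=g(b)=1$. We call $(a,b,f,g)$ the \emph{chord} of $x$. For a family of chords, define the nonnegative matrices
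\[
 U_{ij}=f_i(a_j),\qquad Y_{ij}=g_i(b_j),\qquad X_{ij}=g_i(a_j),\qquad V_{ij}=f_i(b_j).
\]
Thus $U_{ii}=Y_{ii}=1$ and $X_{ii}=V_{ii}=0$. The \emph{score} of $j$ at $i$ is $s_{ij}=U_{ji}Y_{ij}$, and we write $\ell_{ij}=-\log s_{ij}$.

\begin{lemma}\label{lem:chord}
Any two chords satisfy $d(x_i,p_j)\ge F_P(x_i)-\ell_{ij}/2$ and
\begin{equation}\label{eq:chord}
 s_{ij}\le1,\qquad U_{ji}X_{ij}\le1,\qquad V_{ji}Y_{ij}\le e^{2R}.
\end{equation}
\end{lemma}

\begin{proof}
We have $f_j(p_j)=g_i(p_i)=g_i(x_i)=1$. Using $f_j$ and $g_i$ in~\eqref{eq:birkhoff} gives
\[
 e^{2F_P(x_i)}\ge e^{2d(x_i,p_j)}\ge f_j(x_i)g_i(p_j)\ge e^{2F_P(x_i)}\,U_{ji}(X_{ij}+Y_{ij}).
\]
This proves all but the last inequality. For that one, the same functionals give $e^{2d(p_i,p_j)}\ge f_j(p_i)g_i(p_j)\ge V_{ji}Y_{ij}$.
\end{proof}

An \emph{$\eps$-chord system} is a finite family of chords with $\ell_{ij}+\ell_{ji}\ge\eps$ for all $i\ne j$.

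\begin{corollary}\label{cor:reduce}
If every $\eps$-chord system has at most $N$ members, then $P$ has an additive $(\eps/2)$-coreset of size at most $N$.
\end{corollary}

\begin{proof}
Take the points $p_j$ of a maximal system. For any chord $i$, some member $j$ has $\ell_{ij}+\ell_{ji}<\eps$. Since $\ell_{ji}\ge0$, Lemma~\ref{lem:chord} applies with $\ell_{ij}<\eps$.
\end{proof}

\emph{Rescaling} a chord by $\lambda>0$ replaces it with $(\lambda a,\lambda b,f/\lambda,g/\lambda)$. This preserves the three products in~\eqref{eq:chord}, and we use it freely.

\subsection{Separating the two factors}
The scores are bounded, but their two factors need not be. The next lemma controls the factors separately.

\begin{lemma}\label{lem:factors}
Every $\eps$-chord system has a subfamily, containing a constant fraction of its members, in which $U_{ij}\asymp1$ and $Y_{ij}\asymp1$ after rescaling.
\end{lemma}

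\begin{proof}
The score matrix has rank at most $n^2$. By Lemma~\ref{lem:rank}(b) we may assume $s_{ij}\ge1/2$, so that $Y_{ij}\asymp1/U_{ji}$.

Let $r$ be the dimension of the span of the $a_i$, and fix a determinant on that span. For an index $j$ and a tuple $I=(i_1,\dots,i_r)$, put
\[
 A_{jI}=\det(a_{i_1},\dots,a_{i_r})\prod_{k=1}^r Y_{i_kj}.
\]
Each column is a form of degree $r$ in $b_j$, so $A$ has rank $O(1)$. By Lemma~\ref{lem:rank}(a), there is a tuple $I$ such that $|A_{jI}|\gtrsim\max_{I'}|A_{jI'}|>0$ for a constant fraction of the indices $j$. Keep only these indices.

Write $a_i=\sum_k\gamma_{ik}a_{i_k}$. Replacing $i_k$ by $i$ in $I$ gives $|\gamma_{ik}|Y_{ij}\lesssim Y_{i_kj}$, that is,
\[
 U_{ji}\gtrsim|\gamma_{ik}|\,U_{ji_k}.
\]
Since $\sum_k\gamma_{ik}U_{ii_k}=U_{ii}=1$, a constant fraction of the remaining indices share a $k$ with $\gamma_{ik}U_{ii_k}\ge1/n$. For these, put $\lambda_i=U_{ii_k}$. Then $U_{ji}\gtrsim\lambda_j/\lambda_i$. After rescaling chord $i$ by $\lambda_i$, we have $U_{ji}\gtrsim1$, and hence $Y_{ij}\lesssim1$. Lemma~\ref{lem:rank}(b) now gives a subfamily with $Y_{ij}\asymp1$, and therefore $U_{ij}\asymp1$.
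\end{proof}

\subsection{The normal form}
A \emph{frame} consists of weights $\sigma_1\ge\dots\ge\sigma_n>0$ and a basis $(e_k)$ of $\IR^n$. We write $a_i,f_i$ in the basis $(e_k)$ and its dual, and $b_i,g_i$ in the basis $(e_k/\sigma_k)$ and its dual. We require all these coordinates to be $O(1)$. In a frame,
\begin{equation}\label{eq:frame}
 U_{ij}=\langle f_i,a_j\rangle,\quad Y_{ij}=\langle g_i,b_j\rangle,\quad
 X_{ij}=\sum_k\sigma_kg_{ik}a_{jk},\quad V_{ij}=\sum_k\sigma_k^{-1}f_{ik}b_{jk}.
\end{equation}
Exchanging $(a,g)$ with $(f,b)$, inverting the weights, and reversing the order of the coordinates preserves the form of~\eqref{eq:frame} and transposes the scores. We refer to this as \emph{symmetry}.

\begin{theorem}[Structure theorem]\label{thm:structure}
Consider an $\eps$-chord system with $N$ members.
\begin{enumerate}
\item After rescaling, a subfamily of size $\Omega(N)$ has $U_{ij},Y_{ij}\asymp1$ and admits a frame.
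\item A further subfamily of size $\Omega(N/(1+R)^4)$ admits a frame in which either $\sigma_1\asymp\sigma_n$, or $n\ge6$ and
\begin{equation}\label{eq:normal}
 \sigma_1=\sigma_2=\sigma_3,\qquad \sigma_{n-2}=\sigma_{n-1}=\sigma_n,\qquad
 a_{i1},\,g_{i2},\,f_{in},\,b_{i,n-1}\asymp1\quad\text{for all }i.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:factors}. By~\eqref{eq:chord}, $X_{ij}\lesssim1$ and $V_{ij}\lesssim e^{2R}$. Let $B_0$ be a ball about the origin on which all $|f_i|,|g_i|\le1$, and put
\[
 B_1=\conv\bigl(\{\pm a_i,\pm e^{-2R}b_i\}\cup e^{-2R}B_0\bigr),\qquad
 B_2=\conv\bigl(\{\pm a_i,\pm b_i\}\cup B_0\bigr).
\]
Every $f_i$ is $O(1)$ on $B_1$, every $g_i$ is $O(1)$ on $B_2$, and $B_1\subseteq B_2\subseteq e^{2R}B_1$. Approximate the two norms by Euclidean norms. Choose $(e_k)$ orthonormal for the first and orthogonal for the second, and let $\sigma_k$ be the second norm of $e_k$. This is a frame with $\sigma_1/\sigma_n\lesssim e^{2R}$, which proves part~1.

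For part~2 we use two operations that preserve~\eqref{eq:frame}. The first divides $\sigma_k$ by some $t>0$. It either multiplies all $a_{ik}$ by $t$ and divides all $f_{ik}$ by $t$, or multiplies all $g_{ik}$ by $t$ and divides all $b_{ik}$ by $t$. The second is a change of basis in a block of equal weights.

\emph{Step 1: clipping the weights.}
Call $a$ \emph{active} if for each $i$ there is a $k$ with $\sigma_k\asymp\sigma_1$ and $|a_{ik}|\asymp1$. Define this in the same way for $g$, and with $\sigma_n$ in place of $\sigma_1$ for $f$ and $b$.

Since $\langle f_i,a_i\rangle=1$, we have $|a_i|\asymp1$. Thus $\max_k\sigma_k|a_{ik}|$ ranges over $O(1+R)$ dyadic scales. At the cost of a factor $O(1+R)$, we may assume that it is $\asymp\alpha$ for a common $\alpha\in[\sigma_n,\sigma_1]$. Lower every weight exceeding $\alpha$ to $\alpha$, scaling the coordinates of $a$ and $f$. All coordinates stay bounded, and $a$ is now active.

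Do the same for $g$. This leaves $a$ unchanged and keeps it active. Then treat $f$ and $b$ by symmetry. These last two operations raise weights to at most $\sigma_1$, so they change a weight $\sigma_k\asymp\sigma_1$ and its coordinates only by bounded factors. All four vectors are now active, at a total cost of $O((1+R)^4)$.

\emph{Step 2: choosing reference coordinates.}
For a small constant $c$, let
\[
 I_+=\{k:\sigma_k\ge c\sigma_1\},\qquad I_-=\{k:\sigma_k\le\sigma_n/c\}.
\]
If these sets meet, then $\sigma_1\asymp\sigma_n$ and we are done. Suppose they are disjoint. By activity, each $a_i$ and each $g_i$ has a coordinate of absolute value $\asymp1$ in $I_+$. Moreover $|I_+|\ge2$, since otherwise the first term of $X_{ii}=0$ would dominate all the others.

Make the weights in $I_+$ equal to $\sigma_1$, which changes coordinates by bounded factors. After a random rotation of this block, each $i$ satisfies $|a_{i1}|,|g_{i2}|\gtrsim1$ with probability at least $1/2$. Keeping a constant fraction and changing signs of basis vectors, we obtain $a_{i1},g_{i2}\asymp1$. Treat $I_-$ by symmetry.

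\emph{Step 3: equalizing three weights.}
Suppose $\theta=\sigma_3/\sigma_1<1$. Since $\sigma_1=\sigma_2$,
\[
 \frac{X_{ij}}{\sigma_1g_{i2}a_{j1}}=\frac{g_{i1}}{g_{i2}}+\frac{a_{j2}}{a_{j1}}+O(\theta).
\]
From $X_{ij}\ge0=X_{ii}$ we get $a_{j2}/a_{j1}-a_{i2}/a_{i1}\ge-O(\theta)$ for all $i,j$. Hence there is a number $\tau=O(1)$ with $a_{i2}=\tau a_{i1}+O(\theta)$ and $g_{i1}=-\tau g_{i2}+O(\theta)$ for all $i$. A bounded shear of the first two coordinates makes $a_{i2},g_{i1}=O(\theta)$ without changing $a_{i1}$ or $g_{i2}$. Multiplying $a_{i2}$ and $g_{i1}$ by $1/\theta$ now lowers $\sigma_1$ and $\sigma_2$ to $\sigma_3$ and keeps all coordinates bounded.

Treat the last two coordinates by symmetry. They are disjoint from the first two. We obtain~\eqref{eq:normal}, and if $n\le5$ all weights are equal.
\end{proof}

\section{The Upper Bound}\label{sec:upper}
By Corollary~\ref{cor:reduce}, it remains to count the members of a chord system.

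\subsection{A two-sided packing lemma}
In the next lemma, $\IR^0$ has volume one.

\begin{lemma}[Packing]\label{lem:packing}
For $1\le i\le N$, let $u_i,\bar u_i\in\IR^{m_1}$ and $v_i,\bar v_i\in\IR^{m_2}$ have norm at most $M$, and let $\varphi_i\in\IR$. Suppose that for $i\ne j$ the numbers $\ell_{ij}\ge0$ satisfy $\ell_{ij}+\ell_{ji}\ge\eps$ and
\begin{equation}\label{eq:packing}
 \ell_{ij}\le\varphi_i-\varphi_j-\langle\bar u_j,u_i-u_j\rangle-\langle\bar v_i,v_j-v_i\rangle
 +M\bigl(|\Delta u|^2+|\Delta v|^2\bigr)+\eps/4.
\end{equation}
Let $\mathcal U$ and $\mathcal V$ be the $\sqrt\eps$-neighborhoods of $\{u_i\}$ and $\{v_i\}$, and put $m=m_1+m_2$. Then
\[
 N\lesssim\eps^{-m/2}\sqrt{\vol\mathcal U\cdot\vol\mathcal V},
\]
with a constant depending only on $m$ and $M$.
\end{lemma}

\begin{proof}
Put $M'=M+1$, and define $\xi_i=(u_i,\ \bar v_i+2M'v_i)$ and $\zeta_i=(\bar u_i+2M'u_i,\ v_i)$. Let $e_{ij}$ be the right side of~\eqref{eq:packing}, with $M'$ in place of $M$ and without the term $\eps/4$. Expanding the squares shows that $e_{ij}+\langle\xi_i,\zeta_j\rangle$ is a function of $i$ plus a function of $j$. Also $e_{ii}=0$ and $e_{ij}\ge-\eps/4$. For $i\ne j$, it follows that
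\begin{equation}\label{eq:delta}
 \delta_{ij}:=\langle\Delta\xi,\Delta\zeta\rangle=e_{ij}+e_{ji}\ge\eps/2+|\Delta u|^2+|\Delta v|^2.
\end{equation}
For $j,k\ne i$, we therefore have
\begin{equation}\label{eq:three}
 \langle\xi_k-\xi_i,\zeta_j-\zeta_i\rangle=e_{ki}+e_{ij}-e_{kj}\le\delta_{ik}+\delta_{ij}+3\eps/4\lesssim\delta_{ij}\delta_{ik}/\eps.
\end{equation}

Let $B'$ and $B''$ be the unit balls of $\IR^{m_1}$ and $\IR^{m_2}$, and define
\begin{align*}
 G_i&=\conv\Bigl(\{2(\zeta_j-\zeta_i)/\delta_{ij}:j\ne i\}\cup(\eps^{-1/2}B'\times B'')\Bigr),\\
 H_i&=\conv\Bigl(\{2(\xi_k-\xi_i)/\delta_{ik}:k\ne i\}\cup(B'\times\eps^{-1/2}B'')\Bigr).
\end{align*}
Every point of $G_i$ has inner product at most $O(1/\eps)$ with every point of $H_i$. For two listed points this is~\eqref{eq:three}. For a listed point and a product of balls it follows from~\eqref{eq:delta}, which gives $\delta_{ij}\gtrsim\sqrt\eps\,(|\Delta u|+|\Delta v|)$. For the two products of balls it is immediate. Thus $c\eps G_i\subseteq H_i^\circ$ for a constant $c>0$, and the Mahler bound gives
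\[
 \vol G_i^\circ\cdot\vol H_i^\circ\gtrsim\eps^m.
\]

The cells $\xi_i+G_i^\circ$ have disjoint interiors. Indeed, cells $i$ and $j$ lie on opposite sides of the hyperplane through $(\xi_i+\xi_j)/2$ with normal $\zeta_j-\zeta_i$. Every cell lies in the product of $\mathcal U$ with a ball of bounded radius. Hence $\sum_i\vol G_i^\circ\lesssim\vol\mathcal U$. In the same way, $\sum_i\vol H_i^\circ\lesssim\vol\mathcal V$. The Cauchy--Schwarz inequality yields
\[
 N\eps^{m/2}\lesssim\sum_i\sqrt{\vol G_i^\circ\vol H_i^\circ}\lesssim\sqrt{\vol\mathcal U\vol\mathcal V}.\qedhere
\]
\end{proof}

\subsection{Bounds independent of the diameter}
\begin{lemma}\label{lem:free}
Every $\eps$-chord system has $O(\eps^{-D})$ members. If $K$ is semialgebraic, it has $O(\eps^{-(D-1)/2})$ members, with a constant as in Theorem~\ref{thm:semi}.
\end{lemma}

\begin{proof}
Use the frame of Theorem~\ref{thm:structure}(1). Keeping a constant fraction, assume that all $(a_i,g_i)$ are within a small constant $\eta$ of one member $(a_0,g_0)$. Put $\hat a_i=a_i/f_0(a_i)$ and $\hat g_i=g_i/g_i(b_0)$. These pairs lie in a cube $\mathcal S$ of side $O(\eta)$ in the $2D$-dimensional affine space $\{f_0(a)=g(b_0)=1\}$. For small $\eta$, we have $f_j(a),g(b_j)\asymp1$ on $\mathcal S$ for every $j$.

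Suppose that $(\hat a_i,\hat g_i)=\Phi(u_i)$ for a map $\Phi:(0,1)^m\to\mathcal S$ of bounded $C^2$ norm. Let $c_j$ be the composition of $\Phi$ with $(a,g)\mapsto\log(f_j(a)g(b_j))$. The functions $c_j$ have bounded $C^2$ norms, and $\ell_{jj}=0$ gives
\[
 \ell_{ij}=\varphi_i-\varphi_j-c_j(u_i)+c_j(u_j),\qquad\varphi_i=-\log\bigl(f_0(a_i)g_i(b_0)\bigr).
\]
Taylor's formula gives~\eqref{eq:packing} with $\bar u_j=\nabla c_j(u_j)$ and $m_2=0$. So there are $O(\eps^{-m/2})$ members. An affine parametrization of $\mathcal S$ proves the first claim.

The pairs $(\hat a_i,\hat g_i)$ lie in $\mathcal S'=\{(a,g)\in\mathcal S:a\in\cC,\ g\in\cC^*,\ g(a)=0\}$. If $K$ is semialgebraic, quantifier elimination shows that $\mathcal S'$ is semialgebraic of bounded complexity, in any frame. A point of $\mathcal S'$ is determined by a boundary point $y$ of $K$ and a unit outer normal $\nu$ at $y$. The map $(y,\nu)\mapsto y+\nu$ is an injection into the boundary of a parallel body of $K$, so $\dim\mathcal S'\le D-1$. By the Yomdin--Gromov lemma, a constant fraction of the pairs lie in the image of one map $\Phi$ with $m=D-1$.
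\end{proof}

\subsection{The balanced case}
\begin{lemma}\label{lem:balanced}
Suppose an $\eps$-chord system has $U_{ij},Y_{ij}\asymp1$, $X_{ij}\lesssim t$, and $V_{ij}\lesssim1/t$ for some $t>0$. Then it has $O(\eps^{-(D-1)/2})$ members.
\end{lemma}

\begin{proof}
Replace every $(b_i,g_i)$ by $(tb_i,g_i/t)$. The scores do not change, and all four matrices become bounded. As in the proof of Theorem~\ref{thm:structure}, there is then a Euclidean norm in which all the vectors and functionals are bounded. Keeping a constant fraction, assume that all members are within a small constant $\eta$ of a member with index $0$. Put $z_i=a_i-b_i$ and $h_i=f_i-g_i$. Rescale the chords by factors $1+O(\eta)$ so that $h_0(z_i)=2$ for all $i$.

Fix $i\ne j$, write $\alpha_{ij}=U_{ij}-1$ and $\beta_{ij}=Y_{ij}-1$, and put
\[
 S=(1-s_{ij})+(1-s_{ji})+X_{ij}+X_{ji}+V_{ij}+V_{ji},\qquad \rho=|\Delta z|+|\Delta h|,\qquad E=S+\eta\rho.
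\]
The six terms of $S$ are nonnegative, and $\eps\lesssim S\lesssim\eta$. Direct substitution gives
\begin{equation}\label{eq:four}
\begin{aligned}
 f_i(\Delta z)&=\alpha_{ij}-V_{ij},& g_i(\Delta z)&=X_{ij}-\beta_{ij},\\
 \Delta h(a_i)&=\alpha_{ji}-X_{ji},& \Delta h(b_i)&=V_{ji}-\beta_{ji},
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:minty}
 \Delta h(\Delta z)=S+\alpha_{ji}\beta_{ij}+\alpha_{ij}\beta_{ji}.
\end{equation}
Using $h_0(\Delta z)=0$ in the first line below, we also have
\begin{align*}
 \alpha_{ij}+\beta_{ij}&=(h_i-h_0)(\Delta z)+V_{ij}+X_{ij}=O(E),\\
 \alpha_{ij}+\alpha_{ji}&=-\Delta h(\Delta a)+X_{ij}+X_{ji}=O(E),\\
 \alpha_{ji}+\beta_{ij}&=s_{ij}-1-\alpha_{ji}\beta_{ij}=O(S+\eta|\alpha_{ji}|).
\end{align*}
For small $\eta$, these relations and their versions with $i,j$ exchanged show that $\alpha_{ij},\alpha_{ji},\beta_{ij},\beta_{ji}$ are all $O(E)$. By~\eqref{eq:four}, so are $f_0(\Delta z)$, $g_0(\Delta z)$, $\Delta h(a_0)$, and $\Delta h(b_0)$.

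The subspace $W=\ker f_0\cap\ker g_0$ has dimension $D-1$. Let $z_i'=z_i-f_0(z_i)a_0-g_0(z_i)b_0\in W$, and let $h_i'\in W$ represent the restriction of $h_i$ to $W$. Put $\rho'=|\Delta z'|+|\Delta h'|$. The preceding estimates give $\rho\lesssim\rho'+E$, and hence $E\lesssim S+\eta\rho'$. Together with~\eqref{eq:minty}, they also give $\langle\Delta h',\Delta z'\rangle=S+O(E^2)$. For small $\eta$, therefore,
\[
 |\Delta h'+\Delta z'|^2\ge\rho'^2/2+2S-O(S^2+\eta^2\rho'^2)\ge S\gtrsim\eps.
\]
The points $h_i'+z_i'$ lie in a bounded part of $W$ at mutual distances $\Omega(\sqrt\eps)$. This proves the bound.
\end{proof}

\subsection{The unbalanced case}
\begin{lemma}\label{lem:unbalanced}
Suppose $n\ge6$, and an $\eps$-chord system with $U_{ij},Y_{ij}\asymp1$ has a frame satisfying~\eqref{eq:normal}. Then it has $O(\eps^{-(D-5/2)})$ members.
\end{lemma}

\begin{proof}
Divide the four vectors of each chord by suitable numbers $\asymp1$ so that
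\[
 a_{i1}=g_{i2}=f_{in}=b_{i,n-1}=1.
\]
In this proof, $U,Y,X,V$ refer to the normalized vectors. Their entries have changed only by positive bounded factors. The original losses $\ell_{ij}$ satisfy
\begin{equation}\label{eq:gauge}
 \ell_{ij}=\varphi_i-\varphi_j-\log\frac{U_{ji}}{\sqrt{U_{ii}U_{jj}}}-\log\frac{Y_{ij}}{\sqrt{Y_{ii}Y_{jj}}}
\end{equation}
for suitable numbers $\varphi_i$. Since $X_{ii}=X_{jj}=0$ and $\Delta a_1=\Delta g_2=0$, we have
\begin{equation}\label{eq:monotone}
 0\le X_{ij}+X_{ji}=-\sum_{k\ge3}\sigma_k\,\Delta g_k\,\Delta a_k.
\end{equation}
Put $\theta=c\eps$, where the small constant $c$ will be fixed at the end.

\medskip\noindent\emph{Case 1: some weight $t$ satisfies $\theta\sigma_1\le t\le\sigma_n/\theta$.}
By~\eqref{eq:normal}, we may take $t=\sigma_{k_0}$ with $3\le k_0\le n-2$. For each $k\ge3$, split the range of $a_{ik}-g_{ik}$ into intervals of length $\sqrt{t/\sigma_k}$. Since $-\Delta g_k\Delta a_k\le(\Delta a_k-\Delta g_k)^2/4$, equation~\eqref{eq:monotone} gives $X_{ij}\lesssim t$ within each resulting class. The number of classes is at most
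\[
 \prod_{k\ge3}O\bigl(1+\sqrt{\sigma_k/t}\bigr)\lesssim\theta^{-(k_0-3)/2}.
\]
By symmetry, a further factor $O(\theta^{-(n-2-k_0)/2})$ ensures $V_{ij}\lesssim1/t$. There are thus $O(\eps^{-(D-4)/2})$ classes. Lemma~\ref{lem:balanced}, applied to the original chords, bounds each of them by $O(\eps^{-(D-1)/2})$. The product is $O(\eps^{-(D-5/2)})$.

\medskip\noindent\emph{Case 2: there is no such weight.}
Let $T=\{k:\sigma_k\ge\theta\sigma_1\}$, and let $B$ be its complement. Every $k\in T$ has $\sigma_k>\sigma_n/\theta$. In particular, $T$ contains the first three coordinates and $B$ contains the last three. Superscripts $T$ and $B$ denote restriction to these sets. Define
\[
 u_i=(a_{ik},g_{ik})_{k\in T\setminus\{1,2\}}\in\IR^{m_1},\qquad
 v_i=(f_{ik},b_{ik})_{k\in B\setminus\{n-1,n\}}\in\IR^{m_2}.
\]
Then $m_1+m_2=2(n-4)=2D-6$. Write $r=|\Delta u|+|\Delta v|$. We shall apply Lemma~\ref{lem:packing} to these vectors.

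\emph{Eliminating four coordinates.}
With $w_k=\sigma_k/\sigma_1$ and $k$ ranging over $T\setminus\{1,2\}$,
\begin{equation}\label{eq:truncated}
 X_{ij}/\sigma_1=g_{i1}+a_{j2}+\sum_k w_kg_{ik}a_{jk}+O(\theta).
\end{equation}
Equation~\eqref{eq:monotone} shows that $X_{ij}/\sigma_1$ and $X_{ji}/\sigma_1$ are $O(\theta+r^2)$. Subtracting the instance of~\eqref{eq:truncated} for $X_{jj}$ from those for $X_{ji}$ and $X_{ij}$ gives
\begin{align*}
 a_{i2}-a_{j2}&=-\textstyle\sum_kw_kg_{jk}(a_{ik}-a_{jk})+O(\theta+r^2),\\
 g_{i1}-g_{j1}&=-\textstyle\sum_kw_ka_{jk}(g_{ik}-g_{jk})+O(\theta+r^2).
\end{align*}
Using symmetry as well, we obtain bounded linear maps $L_j$ and $L_i'$ such that
\begin{equation}\label{eq:tangent}
\begin{aligned}
 (a_i^T-a_j^T,\ g_i^T-g_j^T)&=L_j(u_i-u_j)+O(\theta+r^2),\\
 (f_j^B-f_i^B,\ b_j^B-b_i^B)&=L_i'(v_j-v_i)+O(\theta+r^2).
\end{aligned}
\end{equation}

\emph{Linearizing the score.}
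Put
\[
 \mu_i=U_{ii}\asymp1,\qquad\bar\mu=\frac{\mu_i+\mu_j}2,\qquad
 \tau_i=\tfrac12\bigl(\langle f_i^T,a_i^T\rangle-\langle f_i^B,a_i^B\rangle\bigr).
\]
Split the family into $O(\theta^{-1/2})$ classes, in each of which $\tau_i=\tau+\omega_i$ with a common $\tau$ and $|\omega_i|\le\sqrt\theta$. Within a class,
\[
 U_{ji}=\bar\mu+A+A',\qquad A=\langle f_j^T,a_i^T-a_j^T\rangle+\omega_j,\qquad
 A'=\langle a_i^B,f_j^B-f_i^B\rangle-\omega_i.
\]
By~\eqref{eq:tangent}, $A$ and $A'$ are $O(\sqrt\theta+r)$. Since $U_{ji}\asymp1$ and $\bar\mu\asymp1$, Taylor's formula gives
\[
 \log U_{ji}=\log\bar\mu+\frac A{\mu_j}+\frac{A'}{\mu_i}+O\bigl(\theta+r^2+|\Delta\mu|(\sqrt\theta+r)\bigr).
\]
Now $\log\bar\mu-\log\sqrt{\mu_i\mu_j}\gtrsim(\Delta\mu)^2$. This absorbs the last error term at the cost of $O(\theta+r^2)$, so
\begin{equation}\label{eq:linear}
 \log\frac{U_{ji}}{\sqrt{U_{ii}U_{jj}}}\ge
 \frac{\langle f_j^T,a_i^T-a_j^T\rangle}{\mu_j}+\frac{\langle a_i^B,f_j^B-f_i^B\rangle}{\mu_i}
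 +\frac{\omega_j}{\mu_j}-\frac{\omega_i}{\mu_i}-O(\theta+r^2).
\end{equation}
After a second split into $O(\theta^{-1/2})$ classes, the same argument applies to $Y_{ij}$, with $(g,b)$ in place of $(a,f)$. Substitute both inequalities and~\eqref{eq:tangent} into~\eqref{eq:gauge}. The terms $\omega_i/\mu_i$ and their analogues for $Y$ can be included in $\varphi_i$. The remaining error is $O(\theta+r^2)$, with a constant independent of $c$. Choose $c$ so that the $O(\theta)$ term is at most $\eps/4$. Then~\eqref{eq:packing} holds in each of the $O(1/\eps)$ classes.

\emph{Estimating the volumes.}
Partition the $u_i$ by rounding $m_1-1$ quantities to precision $\sqrt\eps$: the difference $a_{i3}-g_{i3}$, and all coordinates of $u_i$ other than $a_{i3}$ and $g_{i3}$. Within a part,~\eqref{eq:monotone} and $\sigma_3=\sigma_1$ give $\Delta a_3\Delta g_3\le O(\eps)$. Since $|\Delta a_3-\Delta g_3|\le\sqrt\eps$, each part has diameter $O(\sqrt\eps)$. Hence
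\[
 \vol\mathcal U\lesssim\eps^{-(m_1-1)/2}\eps^{m_1/2}=\sqrt\eps,
\]
and $\vol\mathcal V\lesssim\sqrt\eps$ by symmetry. Lemma~\ref{lem:packing} bounds the total number of members by
\[
 O\bigl(\eps^{-1}\cdot\eps^{-(D-3)}\cdot\eps^{1/2}\bigr)=O\bigl(\eps^{-(D-5/2)}\bigr).\qedhere
\]
\end{proof}

\subsection{The coreset construction}
Inputs of small diameter can be handled by an ordinary kernel.

\begin{lemma}\label{lem:small}
If $R\le1$, there is a subset $Q\subseteq P$ of size $O(\eps^{-(D-1)/2})$ with $F_Q\ge F_P-\eps R/2$.
\end{lemma}

\begin{proof}
Work in $K\subset\IR^D$. Let $Q$ be a kernel of $P$ with $\delta=\eps/14$, and put $A=\conv P$. Comparing support functions gives $A\subseteq\conv Q+\delta(A-A)$. So for each $p\in P$ there is a $q\in\conv Q$ with $p-q\in\delta(A-A)$.

Let $f$ be an affine function that is positive on $K$. Taking $g=1$ in~\eqref{eq:birkhoff} shows that $\max_Af\le e^{2R}\min_Af$. Therefore $|f(p)-f(q)|\le\delta(e^{2R}-1)\min_Af$. By~\eqref{eq:birkhoff} again, $d(p,q)\le\delta(e^{2R}-1)\le\eps R/2$. Finally, $d(x,q)\le F_Q(x)$ because Hilbert balls are convex.
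\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), Theorem~\ref{thm:semi}, and the upper bound in Theorem~\ref{thm:mult}]
The case $R=0$ is trivial. The triangle inequality gives $F_P\ge R/2$ everywhere, so Lemma~\ref{lem:small} settles all three statements when $R\le1$.

Let $R>1$. Then an additive $(\eps/2)$-coreset is an $\eps$-coreset. Corollary~\ref{cor:reduce} and Lemma~\ref{lem:free} give the bound $O(\eps^{-D})$ and Theorem~\ref{thm:semi}. Next apply Theorem~\ref{thm:structure}(2). If $\sigma_1\asymp\sigma_n$, use Lemma~\ref{lem:balanced} with $t=\sigma_1$, and otherwise use Lemma~\ref{lem:unbalanced}. This gives the bound $O((1+R)^4\eps^{-\kappa_D})$.

For the multiplicative guarantee, additive error $\eps R/2$ suffices. If $\eps R\ge1$, Lemma~\ref{lem:free} with accuracy $1$ gives size $O(1)$. Otherwise the size is $O(R^4(\eps R)^{-\kappa_D})$. This is $O(\eps^{-\kappa_D})$ for $D\ge7$, since then $\kappa_D>4$.
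\end{proof}

\section{The Lower Bound}\label{sec:lower}
For $D\le4$, Theorem~\ref{thm:main}(2) is the hyperbolic lower bound of~\cite{Park}, whose instance has $\Omega(\eps^{-(D-1)/2})$ points and diameter at most two. Assume now that $D\ge5$. We first design the matrices $U$ and $Y$, then make $X$ and $V$ positive off the diagonal, and finally construct the domain.

\subsection{A staircase}
Let $L$ be a large integer, and put $\delta=1/L$. Define
\[
 \Gamma=\{(k\delta^2+l\delta^3,\ k\delta^2):0\le k<L^2,\ 0\le l<L\},\qquad h(s,t)=t^2+\delta^{-2}(s-t)^2,
\]
where $k,l$ are integers. In the lexicographic order of $(k,l)$, both coordinates of the points of $\Gamma$ are nondecreasing. The gradient of $h$ is bounded on $\Gamma$. For distinct $\gamma,\gamma'\in\Gamma$,
\begin{equation}\label{eq:stair}
 h(\gamma-\gamma')\ge\delta^4,\qquad h(\gamma-\gamma')\gtrsim|\gamma-\gamma'|^2.
\end{equation}
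Thus a single monotone curve carries $L^3$ points that are separated at accuracy $L^{-4}$.

Let $G=\{1/2+k\delta^2:0\le k<L^2\}$ and $r=D-5$. Our indices are the tuples
\[
 \bigl((s,t),(s',t'),\vartheta,\vartheta',m,m'\bigr)\in\Gamma\times\Gamma\times G\times G\times G^r\times G^r.
\]
There are $N=L^{10+4r}=L^{4D-10}$ of them. Write $u=(s,t,m,m')$, $v=(s',t')$, and $H(u)=h(s,t)+|m|^2+|m'|^2$. For a small constant $\eta>0$, define
\begin{align*}
 U_{ji}={}&\cos(\vartheta_i-\vartheta_j)
 +\eta\frac{\cos\vartheta_i}{\cos\vartheta_j}\bigl[\partial_sH(u_j)(s_i-s_j)+2\langle m_j,m_i-m_j\rangle\bigr]
 +\eta\frac{\sin\vartheta_j}{\sin\vartheta_i}\,\partial_1h(v_i)(s'_j-s'_i),\\
 Y_{ij}={}&\cos(\vartheta'_i-\vartheta'_j)
 +\eta\frac{\cos\vartheta'_i}{\cos\vartheta'_j}\bigl[\partial_tH(u_j)(t_i-t_j)+2\langle m'_j,m'_i-m'_j\rangle\bigr]
 +\eta\frac{\sin\vartheta'_j}{\sin\vartheta'_i}\,\partial_2h(v_i)(t'_j-t'_i).
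\end{align*}
All angles lie in $[1/2,3/2]$, so their sines and cosines are $\asymp1$. We have $U_{ii}=Y_{ii}=1$, and all entries lie in $[1/4,2]$ when $\eta$ is small.

\begin{lemma}\label{lem:gap}
Put $\varphi_i=\eta(H(u_i)-h(v_i))$. There is a constant $c>0$ such that for all $i\ne j$,
\[
 \log(U_{ji}Y_{ij})\le\varphi_i-\varphi_j-c\delta^4.
\]
\end{lemma}

\begin{proof}
Put $\rho^2=(\Delta\vartheta)^2+(\Delta\vartheta')^2$. The four trigonometric ratios are $1+O(\rho)$. Therefore
\begin{align*}
 \log(U_{ji}Y_{ij})&\le U_{ji}+Y_{ij}-2\\
 &\le-\rho^2/3+\eta\langle\nabla H(u_j),u_i-u_j\rangle+\eta\langle\nabla h(v_i),v_j-v_i\rangle+O\bigl(\eta\rho(|\Delta u|+|\Delta v|)\bigr).
\end{align*}
Since $H$ and $h$ are quadratic forms, the two gradient terms sum to $\varphi_i-\varphi_j-\eta H(\Delta u)-\eta h(\Delta v)$. By~\eqref{eq:stair}, the error term is at most $\rho^2/6+\frac\eta2(H(\Delta u)+h(\Delta v))$ for small $\eta$. For $i\ne j$, one of $\rho^2$, $H(\Delta u)$, and $h(\Delta v)$ is at least $\delta^4$.
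\end{proof}

\subsection{Realizing the matrices}
Number the indices $1,\dots,N$ so that $s_i$ and $t_i$ are both nondecreasing. Put $\tilde s_i=s_i+i/N^2$ and $\tilde t_i=t_i+i/N^2$, and define
\[
 \psi_1=0,\qquad\psi_{i+1}=\psi_i+\tfrac12(\tilde t_i+\tilde t_{i+1})(\tilde s_{i+1}-\tilde s_i),\qquad\psi_i^*=\tilde s_i\tilde t_i-\psi_i.
\]
These numbers are bounded. Summing the recurrence between $i$ and $j$ gives
\begin{equation}\label{eq:convex}
 \psi_i^*-\tilde t_i\tilde s_j+\psi_j=\psi_j-\psi_i-\tilde t_i(\tilde s_j-\tilde s_i)\ge\tfrac12N^{-4}\qquad(i\ne j),
\end{equation}
and the left side vanishes for $i=j$. Using a separate ordering for the second staircase, define $\tilde s'_i,\tilde t'_i,\psi'_i,\psi'^*_i$ in the same way.

Expand the cosine in $U_{ji}$. We find that $U_{ji}$ is a sum of two linear forms. The first is a form in $\cos\vartheta_i\,(1,s_i,m_i)$ with bounded coefficients depending on $j$. The second is a form in $\sin\vartheta_j\,(1,s'_j)$ with bounded coefficients depending on $i$. The entries $Y_{ij}$ have the analogous decomposition. Hence there are bounded vectors in $\IR^3\times\IR^r\times\IR^3=\IR^n$ of the form
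\begin{align*}
 a_i&=\bigl(\cos\vartheta_i\,(1,\tilde s_i,\psi_i),\ \cos\vartheta_i\,m_i,\ *\bigr),&
 f_i&=\bigl(*,\ *,\ \sin\vartheta_i\,(1,\tilde s'_i,\psi'_i)\bigr),\\
 g_i&=\bigl(\cos\vartheta'_i\,(\psi_i^*,-\tilde t_i,1),\ \cos\vartheta'_i\,m'_i,\ *\bigr),&
 b_i&=\bigl(*,\ *,\ \sin\vartheta'_i\,(\psi'^*_i,-\tilde t'_i,1)\bigr),
\end{align*}
such that $\langle f_j,a_i\rangle=U_{ji}+O(1/N)$ and $\langle g_i,b_j\rangle=Y_{ij}+O(1/N)$. The starred entries hold the coefficients, with zeros opposite the entries containing a $\psi$.

Put $\Lambda=N^5$, and interpret these coordinates as in~\eqref{eq:frame}, with weights $\Lambda$, $1$, and $\Lambda^{-1}$ on the three blocks. By~\eqref{eq:convex}, the values $g_i(a_j)$ and $f_i(b_j)$ are $\Omega(N)$ for $i\ne j$ and $O(1)$ for $i=j$. Change $\psi_i^*$ and $\psi_i'^*$ by $O(1/\Lambda)$ so that $g_i(a_i)=f_i(b_i)=0$ exactly. This changes the values $g_i(a_j)$ and $f_i(b_j)$ by $O(1)$, and the values $g_i(b_j)$ by $O(1/\Lambda)$. For large $L$, we thus have
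\begin{equation}\label{eq:realized}
\begin{gathered}
 f_j(a_i)=U_{ji}+O(1/N),\qquad g_i(b_j)=Y_{ij}+O(1/N),\qquad g_i(a_i)=f_i(b_i)=0,\\
 1\le g_i(a_j),\,f_i(b_j)\le O(\Lambda)\qquad(i\ne j).
\end{gathered}
\end{equation}

\subsection{The hard instance}
\begin{theorem}[Lower bound]\label{thm:lower}
For $D\ge5$ and every large integer $L$, there are an open polytope $K\subset\IR^D$ and $N=L^{4D-10}$ pairs of points $x_i,p_i\in K$ such that $d(x_i,p_i)=O(\log L)$ and
\[
 d(x_i,p_j)\le d(x_i,p_i)-\Omega(L^{-4})\qquad\text{for all }i\ne j.
\]
\end{theorem}

\begin{proof}
Let $\mathcal F$ consist of all $f_i$ and $g_i$, together with $n$ linearly independent functionals sufficiently close to $f_1+g_1$. By~\eqref{eq:realized}, every member of $\mathcal F$ takes values between $1/8$ and $O(\Lambda)$ on all $a_j$ and $b_j$, except that $g_j(a_j)=f_j(b_j)=0$. Let $\cC$ be the cone on which all members of $\mathcal F$ are nonnegative. It is pointed, and its interior contains the vectors
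\[
 x_i=a_i+\Lambda^{-2}b_i,\qquad p_j=b_j+\Lambda^{-2}e^{-\varphi_j}a_j.
\]
Let $K$ be the interior of a bounded cross-section of $\cC$.

The set $\mathcal F$ generates $\cC^*$, so we may use it to evaluate~\eqref{eq:birkhoff}. The ratio $f(x_i)/f(p_j)$ is $O(\Lambda)$ for every $f\in\mathcal F$ other than $f_j$. For $f=f_j$ it equals $\Lambda^2e^{\varphi_j}U_{ji}(1+O(1/N))$, which is therefore the maximum. Similarly, $g(p_j)/g(x_i)$ is maximized by $g=g_i$, with value $\Lambda^2Y_{ij}(1+O(1/N))$. Hence
\[
 2d(x_i,p_j)=4\log\Lambda+\varphi_j+\log(U_{ji}Y_{ij})+O(1/N).
\]
The claim follows from Lemma~\ref{lem:gap}, because $N\ge L^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $D\ge5$ and of the lower bound in Theorem~\ref{thm:mult}]
Let $P^\star=\{p_1,\dots,p_N\}$. Its diameter is at most $2F_{P^\star}(x_1)=O(\log L)$. Omitting $p_i$ causes a loss of $\Omega(L^{-4})$ at $x_i$, where the farthest distance is $O(\log L)$. Let $c>0$ be a small constant. With $L=\lfloor c\eps^{-1/4}\rfloor$, every additive $\eps$-coreset must keep all $N=\Omega(\eps^{-(D-5/2)})$ points. With $L=\lfloor c(\eps\log(1/\eps))^{-1/4}\rfloor$, every multiplicative $\eps$-coreset must keep all $N=\Omega((\eps\log(1/\eps))^{-(D-5/2)})$ points.
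\end{proof}

\begin{remark}
The lower bound also applies to summaries that are not subsets of the input. In the additive instance, the values $F_Q(x_i)$, known to within $\eps/2$, determine the nonempty subset $Q\subseteq P^\star$. Any deterministic summary with this accuracy therefore needs $\Omega(\eps^{-(D-5/2)})$ bits for some $Q$.
\end{remark}

\section{Conclusion}
Farthest-point queries admit additive coresets of bounded size in every Hilbert geometry. For inputs of polylogarithmic diameter, the worst-case exponent is $(D-1)/2$ up to dimension four and $D-5/2$ from dimension five on. For multiplicative error and $D\ge7$, the exponent is $D-5/2$ on all inputs. Semialgebraic domains always satisfy the hyperbolic bound.

The main remaining question is whether the factor $(1+R)^4$ can be removed from Theorem~\ref{thm:main}. It enters only in Step~1 of the structure theorem. Removing it would give the exact order $\Theta(\eps^{-\kappa_D})$ for all inputs, and would settle the multiplicative exponent for $D\le6$. It would also be useful to find efficient constructions, and to determine the best exponent in particular domains such as the Siegel--Klein disk, where we have proved only an upper bound.

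\end{document}
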